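\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathbf P}
\newcommand{\cE}{\mathbf E}
\newcommand{\Ex}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[Clustering rates with blockades]{Clustering rates in one-dimensional cyclic cellular automata with blockades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast the $\kappa$-color cyclic cellular automaton on $\Z$ clusters at its critical interaction range. For even $\kappa$, edges of color difference $\kappa/2$ are blockades, which reflect excitation at arbitrarily late times, and the rate was open. For the uniform initial measure and all sufficiently large even $\kappa$, we show that the density of disagreeing edges is asymptotic to $\sigma/\sqrt{\pi t}$ with $\sigma>0$, and we find the limit law of the excitation count. The same holds for every odd $\kappa$, with $\sigma^2=(\kappa^2-1)/12$. For every even $\kappa\ge4$ and i.i.d.\ symmetric color differences, the density has order $t^{-1/2}$ when blockades are sparse and order $t^{-(\kappa-2)/(\kappa+2)}$ when they are dense. Thus the clustering exponent has a phase transition whenever $\kappa\ne6$. The main tool is a Spitzer-type formula for the probability that a site has never been excited.
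\end{abstract}

\maketitle

\section{Introduction}

In an excitable medium, a disagreement between neighboring units sets off a wave of excitation. In one dimension these waves cancel when they meet, and the medium may organize into ever larger intervals of a single phase. A basic question is how fast this happens. When waves keep their direction, the answer comes from a random walk. This paper concerns media in which waves can also be reflected.

Fix integers $\kappa\ge3$ and $1\le r<\kappa/2$. The \emph{cyclic cellular automaton} (CCA) with interaction range $r$ evolves colorings $\eta_t:\Z\to\Z_\kappa$ by
\[
\eta_{t+1}(x)=\begin{cases}\eta_t(x)+1&\text{if $\eta_t(y)-\eta_t(x)\in\{1,\dots,r\}$ for some $y=x\pm1$,}\\ \eta_t(x)&\text{otherwise.}\end{cases}
\]
In the first case $x$ is \emph{excited} at time $t$, across the edge joining it to $y$. Let $\Ex_t(x)$ count the excitations of $x$ at times $0,\dots,t-1$. We index the edge $(x,x+1)$ by $x$ and put $d_t(x)=\eta_t(x+1)-\eta_t(x)$. The edge is \emph{open} if $d_t(x)\in\{-r,\dots,r\}$, and a \emph{blockade} otherwise.

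Throughout, the differences $d_0(x)$ are i.i.d.\ with a law $\nu$ satisfying $\nu(j)=\nu(-j)$. Uniform $\nu$ corresponds to the uniform product measure on colorings. We write
\[
\rho(t)=\P(\eta_t(0)\ne\eta_t(1)),\qquad b(t)=\P(\text{edge $0$ is a blockade at time $t$}),
\]
and set $p=b(0)$ and $\sigma_0^2=\sum_{|j|\le r}j^2\nu(j)$. The system \emph{clusters} if $\rho(t)\to0$.

Aguirre, Lyu and Sivakoff \cite{ALS} proved clustering from the uniform measure at the \emph{critical range} $r=\lfloor(\kappa-1)/2\rfloor$. For odd $\kappa$ there are no blockades at this range, and they showed that $\rho(t)=\Theta(t^{-1/2})$. For even $\kappa$ their proof is by ergodicity and gives no rate. Our first theorem gives the sharp asymptotics for all but finitely many $\kappa$. Let $\mathtt M=\max(|Z|,|Z'|)$, where $Z,Z'$ are independent standard normal variables.

\begin{theorem}[Diffusive clustering]\label{thm1}
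For each $\delta>0$ there is $\varepsilon>0$, independent of $\kappa$ and $r$, such that the following holds. If $\sigma_0\ge\delta\kappa$ and $p\le\varepsilon\kappa^{-7/8}$, then for some $\sigma>0$,
\begin{equation}\label{limits}
\lim_{t\to\infty}\sqrt t\,\rho(t)=\frac{\sigma}{\sqrt\pi},\qquad \frac{\Ex_t(0)}{\sqrt t}\overset{d}{\longrightarrow}\sigma\mathtt M.
\end{equation}
In particular, \eqref{limits} holds for the uniform measure at the critical range in the following cases.
\begin{description}
\item[(i)] Every odd $\kappa\ge3$, with $\sigma^2=(\kappa^2-1)/12$.
\item[(ii)] Every sufficiently large even $\kappa$, with $\sigma=\kappa/\sqrt{12}+O(\kappa^{7/8})$.
\end{description}
\end{theorem}

So a few blockades leave the exponent unchanged. Our second theorem shows that many blockades produce a new exponent, which depends on the number of colors.

\begin{theorem}[Phase transition of the clustering exponent]\label{thm2}
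Let $\kappa\ge4$ be even, let $r=\kappa/2-1$, and suppose $\nu(1)>0$. Put
\[
\beta=\frac{\kappa-2}{\kappa+2}.
\]
There is $\varepsilon=\varepsilon(\kappa)>0$ such that the following hold.
\begin{description}
\item[(i)] (Any density of blockades) We have $b(t)=O(t^{-\beta})$. If $\kappa\ge8$, then \eqref{limits} holds with some $\sigma\ge0$. Moreover, $\rho(t)=O(t^{-1/2}\log t)$ for $\kappa=6$, and $\rho(t)=O(t^{-1/3})$ for $\kappa=4$.
\item[(ii)] (Sparse blockades) If $p\le\varepsilon$ and $\nu(0)\le1/2$, then \eqref{limits} holds with $\sigma>0$.
\item[(iii)] (Dense blockades) If $p\ge1-\varepsilon$, then $\rho(t)=\Theta(t^{-\beta})$ and $b(t)=\Theta(t^{-\beta})$.
\end{description}
\end{theorem}

Dense blockades therefore slow clustering down when $\kappa=4$ and speed it up when $\kappa\ge8$.

We do not settle the uniform measure for small even $\kappa$, where we have only Theorem \ref{thm2} (i). In particular, we do not prove the conjectured lower bound of order $t^{-1/3}$ for four uniform colors. We have not computed the threshold on $\kappa$ in Theorem \ref{thm1} (ii).

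\subsection{Related work and discussion}

\subsubsection{Clustering without blockades}
Cyclic particle systems were introduced by Bramson and Griffeath \cite{BG}. For the CCA with $r=1$, Fisch showed that fixation occurs exactly when $\kappa\ge5$ \cite{F90}, and that $\rho(t)\sim\sqrt{2/(3\pi t)}$ when $\kappa=3$ \cite{F92}. Lyu and Sivakoff \cite{LS} extended the random walk method to correlated increments. The limit law in \eqref{limits} was obtained in \cite{ALS} for $\kappa=3$, with bounds up to constants for larger odd $\kappa$. These arguments need a deterministic time after which no wave changes direction.

\subsubsection{Reflection}
Fisch \cite{F92} gave numerical evidence that the exponent for $\kappa=4$ is not $1/2$. Frachebourg, Krapivsky and Ben-Naim \cite{FKB} predicted $1/3$ from a picture of isolated waves bouncing between blockades. Foxall and Lyu \cite{FL}, as well as \cite{ALS}, identify blockades as the obstacle to a rigorous rate. In three-speed ballistic annihilation, where blockades absorb waves, Haslegrave, Sidoravicius and Tournier \cite{HST} proved a phase transition in the blockade density. That transition is between fluctuation and fixation, whereas both phases in Theorem \ref{thm2} cluster.

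Here is a heuristic for $\beta$ in the spirit of \cite{FKB}. Let $\kappa=2m$. On a cycle of length $\ell$, a total color difference that is nonzero modulo $m$ forces a wave to survive and sweep the cycle. This has probability about $1-1/m$. Formula \eqref{spitzer3} below then suggests that about $\ell^{1/m}$ blockades separate waves at distance $\ell$. A wave removes one blockade per crossing, so it needs time $t=\ell^{1+1/m}$ to clear them. The density is $\ell^{1/m-1}=t^{-\beta}$.

\subsubsection{Methods}
Our height function extends the tournament expansion of \cite{GLS,ALS} across blockades. We cut the line at sites that have never been excited, much as \cite{HST} cuts it at surviving static particles. The resulting intervals merge over time and remain i.i.d., a phenomenon known from hierarchical coalescence processes \cite{FMRT}. We count them using the cyclic symmetry behind Spitzer's identity \cite{S}.

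\subsection{Organization}
Section \ref{sec:height} constructs the height function, and Section \ref{sec:cells} proves the Spitzer-type formula. Theorem \ref{thm1} is proved in Section \ref{sec:diff}. Parts (i) and (ii) of Theorem \ref{thm2} are proved in Section \ref{sec:even}, and part (iii) in Section \ref{sec:dense}. The letters $c,C$ denote positive constants that may change from line to line.

\section{Height function for CCA with blockades}\label{sec:height}

An open edge stays open. Indeed, a difference $j\in\{1,\dots,r\}$ becomes $j$ or $j-1$, the negative case is symmetric, and a zero difference changes by at most one. Let $\tau_x\in[0,\infty]$ be the first time that edge $x$ is open.

We lift $d_0(x)$ to an integer $D(x)$. If $\tau_x=0$, take the representative in $[-r,r]$. Otherwise let $j\in(r,\kappa-r)$ represent $d_0(x)$. Then $\tau_x$ is the first time that $j+\Ex_t(x+1)-\Ex_t(x)$ reaches $r$ or $\kappa-r$. Put $D(x)=j-\kappa$ if it reaches $\kappa-r$ first, and $D(x)=j$ otherwise. Define heights by
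\[
h_0(0)=0,\qquad h_0(x+1)-h_0(x)=D(x),\qquad h_t=h_0+\Ex_t,
\]
and write $\nabla h_t(x)=h_t(x+1)-h_t(x)$. Then $\nabla h_t\equiv d_t$ modulo $\kappa$, $|\nabla h_t|<\kappa$, and an edge is open exactly when $|\nabla h_t|\le r$. Thus \emph{a site rises by one exactly when it has a higher neighbor across an open edge}. In particular,
\begin{equation}\label{speed}
h_s(x)\le h_t(x)\le\max_{|y-x|\le t-s}h_s(y)\qquad(s\le t).
\end{equation}
The variables $d_t(x)$ and $D(x)\one(s<\tau_x\le t)$ depend only on the initial edges in $[x-t,x+t]$. Spatial reflection changes the sign of the second variable, so its mean is zero.

Call $x$ \emph{$t$-persistent} if $\Ex_t(x)=0$. This event depends only on the $2t$ initial edges nearest to $x$. The next two lemmas hold for every initial configuration.

\begin{lemma}[Maximum principle]\label{max}
Let $I$ be a finite interval of sites, none of which is excited across an edge leaving $I$ before time $t$. Then $\max_Ih_t=\max_Ih_0$, and every maximizer of $h_0$ on $I$ is $t$-persistent. In particular, any two blockades at time $t$ are separated by a $t$-persistent site.
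\end{lemma}

\begin{proof}
A site of $I$ that rises before time $t$ has a strictly higher neighbor in $I$.
\end{proof}

\begin{lemma}[Propagation of heights]\label{prop}
Suppose there are $n$ blockades between sites $x$ and $y$ at time $s$. Let $\Omega$ be the maximum minus the minimum of $h_s$ on the interval with endpoints $x,y$. Then $h_t(x)\ge h_s(y)-\kappa n$ for all $t\ge s+|y-x|+\Omega$.
\end{lemma}

\begin{proof}
By symmetry let $x\le y$. Let $n(z)$ count the blockades between $z$ and $y$ at time $s$, and put
\[
g_u(z)=\min\Big\{h_s(y),\ \min_{[x,y]}h_s+(u-s)-(y-z)\Big\}-\kappa n(z).
\]
It suffices to show that $h_u\ge g_u$ on $[x,y]$ for $u\ge s$. This is clear when $u=s$ or $z=y$. We induct on $u$, and for fixed $u$ downward on $z$. If edge $z$ is a blockade at time $s$, then $h_{u+1}(z)\ge h_{u+1}(z+1)-\kappa\ge g_{u+1}(z)$. Otherwise it is open at time $u$, and
$h_{u+1}(z)\ge\min\{h_u(z)+1,h_u(z+1)\}\ge g_{u+1}(z)$.
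\end{proof}

To pass from excitation counts to densities, let $A(t)=\E|\nabla h_t(0)|$ and $a(t)=\rho(t)-b(t)$. Note that $\rho\le A\le\kappa\rho$.

\begin{lemma}[Excitation and disagreement]\label{tv}
The function $A$ is nonincreasing, and $\big|\sum_{u<t}a(u)-\E\Ex_t(0)\big|\le\kappa$. For $s<t$,
\begin{equation}\label{Abound}
(t-s)A(t)\le2\kappa\,\E[\Ex_t(0)-\Ex_s(0)]+\kappa\sum_{s\le u<t}b(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1(u)$ be the probability that $0$ is excited at time $u$, and $e_2(u)$ the probability that it is excited across both of its edges. An open edge with nonzero difference excites exactly one endpoint, so $a=e_1+e_2\le2e_1$.

Give an endpoint of an edge the score $-1$ if it is excited across that edge, $+1$ if it is excited only across its other edge, and $0$ otherwise. The increase of $|\nabla h|$ on an edge is at most the sum of its two scores. The two scores of a site add up to $-2$ if it is excited across both edges, and to $0$ otherwise. Hence $A(u+1)\le A(u)-2e_2(u)$. So $A$ is nonincreasing and $\sum_ue_2(u)\le\kappa$. Finally, sum $A(t)\le A(u)\le\kappa(2e_1(u)+b(u))$ over $s\le u<t$.
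\end{proof}

\section{Persistent sites and a Spitzer-type formula}\label{sec:cells}

For a word $w\in\Z_\kappa^\ell$ with $\ell\ge1$, write $|w|=\ell$ and $\nu(w)=\prod_i\nu(w_i)$. We run $w$ \emph{in isolation} by placing it on the edges between sites $0$ and $\ell$, with zero differences elsewhere. Half-lines are run in isolation in the same way. The padding stays unchanged until an endpoint is excited. Call $w$ a \emph{$t$-cell} if, in isolation, $0$ and $\ell$ are $t$-persistent and no site between them is.

\begin{lemma}[Gluing]\label{glue}
Cut an initial configuration at a set of sites. All the cut sites are $t$-persistent if and only if each of them is $t$-persistent in both adjacent pieces run in isolation. In that case each piece evolves as in isolation up to time $t$.
\end{lemma}

\begin{proof}
Induct on $t$. Until a cut site is excited, the differences in each piece evolve as in isolation. Each of the two edges at a cut site decides separately whether to excite it.
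\end{proof}

Let $q_t$ be the probability that the endpoint of an isolated half-line is $t$-persistent. By symmetry it is the same on both sides, so a site of $\Z$ is $t$-persistent with probability $q_t^2$. We have $q_t>0$. Indeed, $\nu$ charges some $j\notin\{1,\dots,r\}$, the endpoint of the half-line $jjj\cdots$ is never excited, and only $t$ edges matter.

Let $\P_\ell$ be the law of the $\ell$-periodic difference sequence whose period has law $\nu^{\otimes\ell}$. Its \emph{cover time} $T\le\infty$ is the first $t$ at which no site is $t$-persistent. For a character $\chi$ of $\Z_\kappa$, put $\chi(w)=\chi(\sum_iw_i)$. Under $\P_\ell$ we evaluate $\chi$ on one period.

\begin{prop}\label{cells}
Fix $t\ge0$.
\begin{description}
\item[(i)] Given that $0$ is $t$-persistent, the words between successive $t$-persistent sites to its right are i.i.d.\ with law $\cP_t(w)=\nu(w)\one(\text{$w$ is a $t$-cell})$. Writing $\cE_t$ for the expectation under $\cP_t$, we have $\cE_t|w|=q_t^{-2}$ and $pq_t^2\le b(t)\le q_t^2$.
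\item[(ii)] For $0<z<1$ and every character $\chi$,
\begin{equation}\label{spitzer1}
1-\cE_t\big[z^{|w|}\chi(w)\big]=\exp\Big(-\sum_{\ell\ge1}\frac{z^\ell}{\ell}\,\E_\ell[\chi;T>t]\Big).
\end{equation}
\item[(iii)] The words of length $\ell$ that are $u$-cells for some $u$ have total $\nu$-weight at most $1/\ell$.
\end{description}
\end{prop}

\begin{proof}
By Lemma \ref{glue}, the probability that $0$ is $t$-persistent and is followed by given $t$-cells $w^1,\dots,w^k$ is $q_t\nu(w^1)\cdots\nu(w^k)q_t$. By finite-range dependence, there are a.s.\ infinitely many $t$-persistent sites in each direction. This identifies $\cP_t$, and Kac's formula gives the mean length. A $t$-cell contains at most one blockade at time $t$ by Lemma \ref{max}, and a single blockade is always a $t$-cell. This proves (i).

Let $F$ be a bounded function of the period that is invariant under rotation. If there are $k$ persistent sites per period, then $k$ of the $\ell$ rotations place one at the origin. Lemma \ref{glue} therefore gives
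\begin{equation}\label{cycle}
\sum_{\ell\ge1}\frac1\ell\,\E_\ell[F;\text{exactly $k$ $t$-persistent sites per period}]=\frac1k\,\cE_t^{\otimes k}\big[F(w^1\cdots w^k)\big].
\end{equation}
Taking $F(w)=z^{|w|}\chi(w)$ and summing over $k\ge1$ proves (ii).

If the period is a $u$-cell, then $\ell\Z$ is the set of $u$-persistent sites. These sets decrease with $u$, so at most one residue class can ever be the only persistent one. The $\ell$ rotations of the event in (iii) are thus disjoint.
\end{proof}

Put $\Psi_t(\lambda)=\cE_t[1-e^{-\lambda|w|}]$. The trivial character in \eqref{spitzer1} gives
\begin{equation}\label{spitzer2}
\Psi_t(\lambda)=\exp\Big(-\sum_\ell\frac{e^{-\lambda\ell}}\ell\P_\ell(T>t)\Big)=(1-e^{-\lambda})\exp\Big(\sum_\ell\frac{e^{-\lambda\ell}}\ell\P_\ell(T\le t)\Big).
\end{equation}
Dividing by $\lambda$ and letting $\lambda\downarrow0$, we obtain
\begin{equation}\label{spitzer3}
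\P(\Ex_t(0)=0)=q_t^2=\exp\Big(-\sum_{\ell\ge1}\frac{\P_\ell(T\le t)}{\ell}\Big).
\end{equation}
We will measure cell lengths by the truncated mean
\[
\mu_t=t\,\Psi_t(1/t)\qquad(t\ge1).
\]
Since $\Psi_t(\lambda)$ is nondecreasing in $t$ and concave in $\lambda$, the sequence $\mu_t$ is nondecreasing. Also $1/2\le\mu_t\le\min(t,q_t^{-2})$, so $b(t)\le1/\mu_t$.

\begin{lemma}\label{second}
Let $1\le k\le2s$. Let $R$ count the $s$-persistent sites in $[0,k]$, and let $N$ count the blockades in $[0,k]$ at time $s$. With an absolute constant $C$,
\[
\E R^2\le Cks\,q_s^2/\mu_s,\qquad \E N^2\le Cks/\mu_s^2.
\]
\end{lemma}

\begin{proof}
The probability that $n$ independent $s$-cells have total length at most $k$ is at most $e(1-\Psi_s(1/k))^n$. Summing over $n\ge0$ gives $\E R^2\le2(k+1)q_s^2\,e/\Psi_s(1/k)$. Moreover $\Psi_s(1/k)\ge\Psi_s(1/2s)\ge\mu_s/2s$. By Lemma \ref{max} we have $N\le R+1$, so $N^2\le N+2R^2$. Finally $\E N\le k/\mu_s\le ks/\mu_s^2$.
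\end{proof}

\section{CCA in the diffusive regime}\label{sec:diff}

\subsection{A criterion for Brownian scaling}
The initially open edges define a random walk $S_k=\sum_{0\le x<k}D(x)\one(\tau_x=0)$ with step variance $\sigma_0^2$. We sort the remaining increments of $h_0$ by the time at which the blockade opens. Put
\[
Y_{s,t}(n)=\max_{k\le n}\Big|\sum_{0\le x<k}D(x)\one(s<\tau_x\le t)\Big|.
\]

\begin{lemma}\label{layers}
For all $n,s\ge1$, with an absolute constant $C$,
\[
\|Y_{0,s}(n)\|_2\le C\kappa\sqrt{n(p+p^2s)},\qquad\|Y_{s,2s}(n)\|_2\le C\kappa\sqrt{ns}/\mu_s.
\]
\end{lemma}

\begin{proof}
To bound $Y_{s,t}(n)$, split the $n$ edges into blocks of length $t$, the last possibly shorter. Let $N_i$ count the blockades in block $i$ at time $s$. Partial sums within that block are at most $\kappa N_i$ in absolute value. The block sums are centered, and those with indices in one class modulo $3$ are independent. Doob's inequality for each class, together with $\max_iN_i^2\le\sum_iN_i^2$, gives $\E Y_{s,t}(n)^2\le C\kappa^2\sum_i\E N_i^2$. At time $0$, a block of length $k$ has $\E N_i^2\le kp+k^2p^2$. For the second bound use Lemma \ref{second}.
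\end{proof}

For $s$ a power of two, define
\[
\Delta(s)=\sqrt{p+p^2s}+\sum_{j\ge0}\frac{\sqrt{2^js}}{\mu_{2^js}}.
\]

\begin{prop}\label{criterion}
If $\Delta(s)<\infty$ for some $s$, then \eqref{limits} holds with a constant $\sigma\ge0$, and $|\sigma-\sigma_0|\le C\kappa\Delta(s)$ with an absolute constant $C$.
\end{prop}

\begin{proof}
The hypothesis and the monotonicity of $\mu_t$ give $b(t)=o(t^{-1/2})$. In particular, every $\tau_x$ is a.s.\ finite.

We use Donsker's theorem in the following form \cite[Thm.~20.1]{B}. The rescaled partial sums of a bounded, centered, stationary sequence with finite range of dependence converge to a multiple of Brownian motion, whose variance is the limiting variance per step. (The case of zero variance follows by adding small independent noise.) This applies to $D(x)\one(\tau_x\le2^j)$ for each $j$. By Lemma \ref{layers}, the remaining increments change the first $n$ partial sums by at most $\sqrt n\,\epsilon_j$ in $L^2$, uniformly along the path, where $\epsilon_j\to0$ does not depend on $n$. Hence the limiting standard deviations converge to some $\sigma$ obeying the stated bound. By stationarity, $h_0(\lfloor t\,\cdot\rfloor)/\sqrt t$ converges to $\sigma$ times a two-sided Brownian motion. Moreover $\max_{|x|\le2t}|h_0(x)|/\sqrt t$ is bounded in $L^2$.

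By \eqref{speed}, $\Ex_t(0)\le\max_{|x|\le t}h_0(x)$. For a lower bound fix $0<\epsilon<1/2$ and let $u=\lfloor\epsilon t\rfloor$. By \eqref{speed}, the oscillation of $h_u$ on $[-t,t]$ is at most $\epsilon t$ with probability tending to one. On this event, Lemma \ref{prop} gives
\[
\Ex_t(0)\ge\max_{|x|\le(1-2\epsilon)t}h_0(x)-\kappa N,
\]
where $N$ counts the blockades in $[-t,t]$ at time $u$. Here $\E N=2tb(u)=o(\sqrt t)$. The maximum of two-sided Brownian motion on $[-1,1]$ has the law of $\mathtt M$. Letting $\epsilon\downarrow0$ proves the second limit in \eqref{limits}. Since $\E\Ex_t(0)^2=O(t)$ and $\E\mathtt M=2/\sqrt\pi$, we also get $\E\Ex_t(0)/\sqrt t\to2\sigma/\sqrt\pi$.

Now $a(t)\le\rho(t)\le A(t)\le a(t)+\kappa\P(|\nabla h_t(0)|\ge2)$. Suppose $|\nabla h_t(0)|\ge2$ and edge $0$ is open at time $\lfloor t/2\rfloor$. On an open edge, $|\nabla h_{u+1}|\le\max(|\nabla h_u|,1)$. So the difference has size at least two and constant sign from time $\lfloor t/2\rfloor$ to $t$, and the lower endpoint is excited at least $t/2$ times. This has probability $O(1/t)$ by Chebyshev's inequality. Thus $A(t)-a(t)=o(t^{-1/2})$, and Lemma \ref{tv} gives
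\[
\sum_{u<t}A(u)=\big(2\sigma/\sqrt\pi+o(1)\big)\sqrt t.
\]
As $A$ is nonincreasing, $A(t)$ lies between its averages over $[t,(1+\epsilon)t]$ and $[(1-\epsilon)t,t]$. Hence $\sqrt t\,A(t)\to\sigma/\sqrt\pi$, which proves the first limit.
\end{proof}

\subsection{Induction on scales}
If few blockades remain, a typical period has a large net height increment and is covered quickly. By \eqref{spitzer2}, quick covering in turn forces few blockades to remain. We alternate these two steps.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
The steps of $S$ are bounded by $\kappa/2\le\sigma_0/2\delta$. By the Berry--Esseen theorem there is $\ell_0=\ell_0(\delta)$ such that $\P(|S_\ell|\le\sigma_0\sqrt\ell/50)\le0.03$ for $\ell\ge\ell_0$. We claim that
\begin{equation}\label{cover}
\P_\ell\big(T\le40(\ell+\kappa\sqrt\ell)\big)\ge0.9\qquad(\ell\ge\ell_0).
\end{equation}

First suppose that $u\ge\kappa^{7/4}$ and that \eqref{cover} holds for $\ell_0\le\ell\le u$. For $\ell\le L:=u^{6/7}/6400$ we have $40(\ell+\kappa\sqrt\ell)\le u$. So \eqref{spitzer2} gives
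\begin{equation}\label{mu34}
\mu_u\ge\frac12\exp\Big(0.9\sum_{\ell_0\le\ell\le L}\frac{e^{-\ell/u}}{\ell}\Big)\ge c_1u^{3/4},
\end{equation}
where $c_1$ depends only on $\delta$. Let $s_0$ be the power of two in $[K\kappa^{7/4},2K\kappa^{7/4})$, and put
\[
\omega=\sqrt{p+p^2s_0}+s_0^{-1/4}/c_1.
\]
Since $p+p^2s_0\le\varepsilon+2K\varepsilon^2$, we can make $\omega/\delta$ as small as we like by choosing first $K\ge1$ and then $\varepsilon$, both depending only on $\delta$.

We prove \eqref{cover} by induction on $\ell$. If $\ell<8s_0$, let $s=0$. Otherwise let $s\ge s_0$ be the power of two in $(\ell/16,\ell/8]$. Under $\P_\ell$, let $N$ count the blockades per period at time $s$, and put $V=Y_{0,s}(\ell)+\kappa N$. Then $|h_0(k)-S_k|\le V$ for $0\le k\le\ell$. We claim that
\begin{equation}\label{error}
\E_\ell V\le C\omega\kappa\sqrt\ell
\end{equation}
with an absolute constant $C$. If $s=0$, the left side is $\kappa p\ell\le\kappa p\sqrt{8s_0\ell}$. If $s\ge s_0$, split the period into two halves. Each half, with $s$ further edges on either side, fits into one period. So up to time $s$ it has the same law as on $\Z$. By induction, \eqref{mu34} holds for $s_0\le u\le s$. Apply Lemma \ref{layers} to each half, with the time intervals $(0,s_0],(s_0,2s_0],\dots,(s/2,s]$. Together with $\E_\ell N\le\ell/\mu_s$, this gives \eqref{error}.

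Take $\omega/\delta$ small. By the choice of $\ell_0$ and the inequalities of Kolmogorov and Markov, with probability at least $0.9$ we have
\[
|S_\ell|>\sigma_0\sqrt\ell/50,\qquad\max_{k\le\ell}|S_k|\le10\sigma_0\sqrt\ell,\qquad V\le\sigma_0\sqrt\ell/100.
\]
On this event $|h_0(\ell)|>\kappa N$. Suppose $h_0(\ell)>0$, the other case being symmetric. For any $x$, the interval $[x-s,x+\ell+s]$ lies in three consecutive periods. By \eqref{speed} and $\sigma_0\le\kappa/2$, the oscillation of $h_s$ on $[x,x+\ell]$ is at most $32\kappa\sqrt\ell$. Lemma \ref{prop} shows that by time $s+\ell+32\kappa\sqrt\ell$, the height at $x$ is at least
\[
h_s(x+\ell)-\kappa N\ge h_0(x)+h_0(\ell)-\kappa N>h_0(x).
\]
So every site has been excited, and \eqref{cover} follows.

Now \eqref{mu34} holds for all $u\ge s_0$, so $\Delta(s_0)\le C\omega$. Proposition \ref{criterion} gives \eqref{limits} with $|\sigma-\sigma_0|\le C\kappa\omega\le\sigma_0/2$.

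In case (i) we have $p=0$ and $\sigma_0^2=(\kappa^2-1)/12$. Here $h_0$ is the walk $S$, so $\sigma=\sigma_0$. In case (ii) we have $p=1/\kappa$ and $\sigma_0^2=(\kappa-1)(\kappa-2)/12$. The hypotheses hold with $\delta=1/4$ for large $\kappa$, and $\omega=O(\kappa^{-1/8})$.
\end{proof}

\section{Critical CCA with an even number of colors}\label{sec:even}

From now on $\kappa=2m\ge4$, $r=m-1$ and $\nu(1)>0$, so that $\beta=(m-1)/(m+1)$. An edge is a blockade exactly when $|\nabla h_t|=m$. Call a word \emph{neutral} if the sum of its letters is divisible by $m$.

\subsection{The load of a cell}
Let $w$ be a $t$-cell of length $\ell$, run in isolation. Apply Lemma \ref{max} to each maximal subinterval of $[0,\ell]$ that has no blockade at time $t$. The maximum there is attained at a persistent site, which must be $0$ or $\ell$. This leaves two possibilities, and in each we define the \emph{load} $\psi=\psi_t(w)$.
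\begin{description}
\item[Open cell] There is no blockade at time $t$, and $h_t$ is maximal at an endpoint. Put $Q=h_t(\ell)-h_t(0)$ and $\psi=\lceil|Q|/m\rceil$.
\item[Blocked cell] There is one blockade $(x,x+1)$ at time $t$. The maximum of $h_t$ on $[0,x]$ is attained at $0$, and that on $[x+1,\ell]$ at $\ell$. Put $Q^-=h_t(0)-h_t(x)$, $Q^+=h_t(\ell)-h_t(x+1)$ and $\psi=\lceil Q^-/m\rceil+\lceil Q^+/m\rceil$.
\end{description}
A cell of load zero is neutral. Let $\alpha_t=\cP_t(\psi\ge1)$.

\begin{lemma}\label{alpha}
The sequence $\alpha_t$ is nonincreasing. For all $t\ge1$ and $L,\lambda>0$,
\[
\alpha_t\le\frac{\kappa L}{t}+\frac{\Psi_t(\lambda)}{1-e^{-\lambda L}}.
\]
\end{lemma}

\begin{proof}
Consider a cell of load zero. Its endpoints, and those of its blockade if it has one, are maximal in their blockade-free intervals. They are never excited again. So the word remains a cell of load zero forever, with the same weight $\nu(w)$. Hence $1-\alpha_t$ is nondecreasing.

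Now let $w$ have length $\ell$. Heights oscillate by at most $(m-1)\ell$ on a blockade-free part of $w$. If $w$ is an open cell of positive load at time $u$, then by Lemma \ref{prop} its lower endpoint has risen by time $u+m\ell$. If it is a blocked cell at times $u$ and $u+m\ell$, the same lemma gives $Q^-=Q^+=0$ at the later time. So $w$ is a cell of positive load for at most $2m\ell$ times. Proposition \ref{cells} (iii) yields
\[
\sum_{u\ge0}\cP_u(\psi\ge1,\ |w|\le L)\le\kappa L.
\]
For $u\le t$, Markov's inequality gives $\cP_u(|w|>L)\le\Psi_t(\lambda)/(1-e^{-\lambda L})$. Now average $\alpha_t\le\alpha_u$ over $u=1,\dots,t$.
\end{proof}

\subsection{Decay of the blockade density}
For $0\le j<m$, let $\chi_j(a)=e^{2\pi ija/m}$ and $\varphi_j=\sum_{a\in\Z_\kappa}\nu(a)\chi_j(a)$. These numbers are real, and $\varphi_j<1$ for $j\ne0$ because $\nu(1)>0$. We have
\begin{equation}\label{neutral}
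\P_\ell(\text{neutral})=\frac1m\sum_{j=0}^{m-1}\varphi_j^\ell.
\end{equation}

\begin{prop}\label{upper}
There is $c>0$ such that $\mu_t\ge ct^\beta$ for all $t\ge1$. Consequently $b(t)\le q_t^2\le Ct^{-\beta}$.
\end{prop}

\begin{proof}
Let $z=e^{-1/t}$ and $y=\Psi_t(1/t)\le1$. Multiply \eqref{spitzer1} over the characters $\chi_j$ and use \eqref{neutral}:
\[
\prod_{j=0}^{m-1}\Big(1-\cE_t[z^{|w|}\chi_j(w)]\Big)=\exp\Big(-m\sum_\ell\frac{z^\ell}\ell\P_\ell(\text{neutral},\,T>t)\Big)\ge\prod_{j=0}^{m-1}(1-z\varphi_j)\ge\frac ct.
\]
The factor with $j=0$ is $y$. Since cells of load zero are neutral, every other factor has modulus at most $y+2\alpha_t$. Lemma \ref{alpha} with $\lambda=1/t$ and $L=t\sqrt y$ gives $\alpha_t\le(\kappa+2)\sqrt y$. Therefore $y^{(m+1)/2}\ge c/t$, and $\mu_t=ty\ge ct^\beta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2} (i) and (ii)}]
The bound on $b(t)$ is Proposition \ref{upper}. If $\kappa\ge8$, then $\beta>1/2$, so $\Delta(1)<\infty$ and Proposition \ref{criterion} applies. For $\kappa\in\{4,6\}$, let $t$ be a power of two. By \eqref{speed} and Lemma \ref{layers},
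\[
\E\Ex_t(0)\le\E\max_{|x|\le t}h_0(x)\le C\sqrt t+C\sqrt t\sum_{1\le 2^j<t}2^{j(1/2-\beta)}+2\kappa t\,b(t).
\]
This is $O(t^{2/3})$ for $\kappa=4$ and $O(\sqrt t\log t)$ for $\kappa=6$. Now \eqref{Abound} with $s=0$ and the monotonicity of $A$ complete (i).

In (ii) we have $\sigma_0^2\ge1-\nu(0)-p\ge1/4$ once $\varepsilon\le1/4$. Apply Theorem \ref{thm1} with $\delta=1/(2\kappa)$.
\end{proof}

\section{CCA with dense blockades}\label{sec:dense}

In this section $p\ge1-\varepsilon$, where $\varepsilon\le1/10$ will be chosen small. Then $\alpha_t\le\alpha_0\le\varepsilon$. Also every $\varphi_j$ is nonnegative, so $\P_\ell(\text{neutral})\ge1/m$. Until Section \ref{sec:last}, constants depend only on $m$. The main task is to show that neutral periods are rarely covered. That is, we bound
\[
W_t=\sum_{\ell\ge1}\frac1\ell\,\P_\ell(\text{neutral},\ T\le t).
\]

\subsection{Merging of cells}
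A $t$-cell \emph{fires left} (resp.\ \emph{right}) if, in isolation, its left (resp.\ right) endpoint is excited at time $t$. By the description of cells in Section \ref{sec:even}, a firing cell is open. It has $Q>0$ if it fires left and $Q<0$ if it fires right, so it cannot do both. Call it \emph{heavy} if $|Q|\ge m$ and \emph{light} otherwise. Put
\[
f_t=\cP_t(\text{fires left}),\qquad g_t=\cP_t(\text{fires left and is heavy}).
\]
By symmetry, the probabilities for firing right are the same. Thus $f_t\le\alpha_t/2$. Lemma \ref{glue} gives
\begin{equation}\label{qf}
q_{t+1}=q_t(1-f_t).
\end{equation}

Suppose a period made of $k$ $t$-cells has $T=t+1$. All $k$ cut sites are excited at time $t$, so all $k$ cells fire in the same direction. If $k=1$ and the period is neutral, the cell is heavy. Hence \eqref{cycle} gives
\begin{equation}\label{Wstep}
W_{t+1}-W_t\le2g_t+2\sum_{k\ge2}\frac{f_t^k}{k}\le2g_t+2f_t^2.
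\end{equation}

A heavy cell loses load when it meets a blockade. To use this, define
\[
G_t(\theta)=\cE_t[e^{\theta\psi}-1],\qquad H_t(\theta)=\cE_t[e^{\theta\psi};\psi\ge1]=G_t(\theta)+\alpha_t.
\]

\begin{lemma}\label{drift}
If $0<\theta\le1$ and $H_t(\theta)\le\theta/6$, then $G_{t+1}(\theta)\le(1+9f_t)G_t(\theta)-\theta g_t/2$.
\end{lemma}

\begin{proof}
Cut a $(t+1)$-cell into $t$-cells. At time $t$ all interior cut sites are excited and the two outer endpoints are not. Writing $\mathsf R,\mathsf L,\mathsf N$ for cells that fire right, fire left, or do not fire, the sequence must be
\begin{equation}\label{pattern}
\mathsf R^i\mathsf N\mathsf L^j\quad(i,j\ge0)\qquad\text{or}\qquad\mathsf R^i\mathsf L^j\quad(i,j\ge1).
\end{equation}

We claim that the new load is at most the sum of the old loads. If all the pieces are open, this holds because $Q$ is additive. Otherwise the piece $\mathsf N$ has a blockade $(x,x+1)$. Let $\ell$ be the total length, and put $U=h_t(0)-h_t(x)$ and $U'=h_t(\ell)-h_t(x+1)$. Then $U,U'\ge0$, and $\lceil U/m\rceil+\lceil U'/m\rceil$ is at most the sum of the old loads. If the blockade survives the step, the new $Q^-,Q^+$ are at most $U,U'$. If not, we may assume by symmetry that $x$ is excited and $x+1$ is not. Since $h_t$ is maximal on $[0,x]$ at $0$, this forces $U\ge1$. The new cell is open with $Q=m+U'-U$. So $|Q|\le\max(m+U',U)$, and its load is at most $\lceil U/m\rceil+\lceil U'/m\rceil$. This proves the claim.

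If $w$ is heavy and fires right, then $w$ followed by the single letter $m$ is a $(t+1)$-cell. It is open with $Q=Q(w)+m$, so its load is $\psi_t(w)-1$. The mirror statement holds for cells that fire left.

Let $F=\cE_t[e^{\theta\psi};\text{fires left}]$, and let $F^*\ge g_t$ be the part of $F$ coming from heavy cells. Write $G=G_t(\theta)$. Summing over \eqref{pattern} and subtracting the gain just found,
\[
1+G_{t+1}(\theta)\le\frac{(1+G-2F)+F^2}{(1-F)^2}-2p(1-e^{-\theta})F^*\le1+\frac{G}{(1-F)^2}-\theta F^*.
\]
Here $F\le H_t(\theta)/2\le1/12$, so $(1-F)^{-2}\le1+3F$. Light firing cells have load one, so $F\le3f_t+F^*$. Since $3G\le\theta/2$, the lemma follows.
\end{proof}

\subsection{Neutral periods are rarely covered}
Put $\gamma=1/(m^2-1)$.

\begin{lemma}\label{conseq}
Suppose $W_t\le1$. Then for all $L\ge1$,
\begin{equation}\label{two}
\cP_t(|w|>L)\le2eL^{-1/m},\qquad\sum_{\ell\le L}\frac{\P_\ell(T\le t)}{\ell}\le\Big(1-\frac1m\Big)\log L+2.
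\end{equation}
Moreover $\alpha_t\le\varepsilon_1q_t^\gamma$, where $\varepsilon_1=C\sqrt\varepsilon$.
\end{lemma}

\begin{proof}
The second bound in \eqref{two} follows from $\P_\ell(\text{neutral})\ge1/m$. For the same reason, \eqref{spitzer2} gives $\Psi_t(\lambda)\le e^{W_t}(1-e^{-\lambda})^{1/m}\le e\lambda^{1/m}$. Markov's inequality with $\lambda=1/L$ gives the first bound.

The last assertion is clear for $t=0$. For $t\ge1$, Lemma \ref{alpha} with $L=1/\lambda=t^{m/(m+1)}$ gives $\alpha_t\le Ct^{-1/(m+1)}$. Persistence of a site depends on $2t$ edges, so $\P_\ell(T\le t)\le(1-q_t^2)^{\lfloor\ell/2t\rfloor}$. Hence the terms of \eqref{spitzer3} with $\ell>2t/q_t^2$ have a bounded sum. By \eqref{two},
\[
q_t^{-2}\le C(t/q_t^2)^{1-1/m},
\]
that is, $t\ge cq_t^{-2/(m-1)}$. Thus $\alpha_t\le Cq_t^{2\gamma}$. Take the geometric mean with $\alpha_t\le\varepsilon$.
\end{proof}

\begin{prop}\label{boot}
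If $\varepsilon$ is small enough, then $W_t\le1$ and $\cE_t\psi\le1$ for all $t$, and $\sum_t(g_t+f_t^2)\le1/2$.
\end{prop}

\begin{proof}
Let $t_j$ be the first $t$ with $q_t\le2^{-j}$, so $t_0=0$. By \eqref{qf} we have $q_u\ge2^{-j-2}$ for $u\le t_{j+1}$. So for $t_j\le u\le t_{j+1}$,
\begin{equation}\label{stage}
\sum_{t_j\le v<u}f_v\le\log4,\qquad\prod_{t_j\le v<u}(1+9f_v)\le\Lambda:=4^9.
\end{equation}
Put $\vartheta=2^{-\gamma/2}$ and $\theta_j=\vartheta^j$. Choose $M\ge e$ with $2(\Lambda M)^\vartheta\le M$, and then $\varepsilon$ so small that $\Lambda M\varepsilon_1\le1/6$.

We induct on $t$, starting from $W_0=0$. Suppose $W_t\le1$. By Lemma \ref{conseq}, $\alpha_u\le\varepsilon_12^{-\gamma j}$ whenever $t_j\le u\le t$. We claim that
\begin{equation}\label{Hj}
H_{t_j}(\theta_j)\le M\varepsilon_12^{-\gamma j}\qquad\text{whenever }t_j\le t.
\end{equation}
For $j=0$ the left side is $e\alpha_0$, so this holds. Assume \eqref{Hj} for $j$. Repeated use of Lemma \ref{drift}, with \eqref{stage} and the monotonicity of $\alpha$, gives
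\begin{equation}\label{within}
H_u(\theta_j)+\frac{\theta_j}{2}\sum_{t_j\le v<u}g_v\le\Lambda M\varepsilon_12^{-\gamma j}\le\frac{\theta_j}{6}
\end{equation}
for $t_j\le u\le\min(t_{j+1},t+1)$. Here \eqref{within} at time $u$ supplies the hypothesis of the lemma for the next step. If $t_{j+1}\le t$, H\"older's inequality gives
\[
H_{t_{j+1}}(\theta_{j+1})\le H_{t_{j+1}}(\theta_j)^\vartheta\,\alpha_{t_{j+1}}^{1-\vartheta}\le(\Lambda M)^\vartheta\varepsilon_12^{-\gamma j}\le M\varepsilon_12^{-\gamma(j+1)}.
\]
This proves \eqref{Hj}. By \eqref{stage} and \eqref{within},
\[
\sum_{v\le t}(g_v+f_v^2)\le\varepsilon_1\sum_{j\ge0}\big(2\Lambda M2^{-\gamma j/2}+2^{-\gamma j}\log4\big)\le\frac12
\]
for small $\varepsilon$, uniformly in $t$. So $W_{t+1}\le1$ by \eqref{Wstep}, which completes the induction. Finally, \eqref{within} gives $\cE_u\psi\le G_u(\theta_j)/\theta_j\le1$.
\end{proof}

\subsection{The rate of clustering}\label{sec:last}
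Fix $\varepsilon$ as in Proposition \ref{boot}. Constants may now depend on $\nu$. The next proof uses that a reflected wave needs time to cross its cell.

\begin{prop}\label{lower}
We have $q_t^2\ge ct^{-\beta}$ for all $t\ge1$.
\end{prop}

\begin{proof}
By \eqref{qf} and Proposition \ref{boot}, $\log q_t^{-2}\le2\sum_{u<t}f_u+1$. The quantity $2f_u$ is the total weight of the $u$-cells that fire. Let $L=\lceil t^{m/(m+1)}\rceil$. We bound the contributions of three classes of firing cells to $2\sum_{u<t}f_u$.

Heavy cells contribute at most $1$, by Proposition \ref{boot}. Cells of length at most $L$ contribute at most $(1-1/m)\log L+2$, by \eqref{cycle} with $k=1$ and \eqref{two}.

It remains to consider light cells of length $\ell>L$. Let $w$ be such a cell that fires right at time $u<t$, and let $w'$ be $w$ followed by the letter $m$. Then $w'$ is an open $(u+1)$-cell with $Q(w')=Q(w)+m>0$. In isolation at time $u+1$, all sites up to $\ell$ have height at most $h_0(0)$. The site $\ell+1$ is a global maximum and is never excited. By \eqref{speed}, site $0$ stays persistent through time $u+1+\ell$. So $w'$ is a $v$-cell for $u<v\le u+L$. A word fires at only one time, and $\nu(w')=p\nu(w)$. Therefore
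\[
pL\sum_{u<t}\cP_u(\text{light, fires right, }|w|>L)\le\sum_{v=1}^{t+L}\cP_v(|w|>L)\le2e(t+L)L^{-1/m}\le CL.
\]
Cells that fire left are symmetric, so this class contributes $O(1)$. Altogether $\log q_t^{-2}\le\beta\log t+C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2} (iii)}]
By Propositions \ref{cells}, \ref{upper} and \ref{lower}, we have $b(t)=\Theta(t^{-\beta})$. Since $b\le\rho\le A$, it remains to show that $A(t)=O(t^{-\beta})$.

By Lemma \ref{second} and the Cauchy--Schwarz inequality, $[0,s]$ contains an $s$-persistent site with probability at least $cq_s^2\mu_s$. This is bounded below uniformly in $s$, by Propositions \ref{upper} and \ref{lower}. Let $B_x$ be the event that $[0,x]$ contains no $s$-persistent site, and the sure event if $x<0$. Finite-range dependence gives $\P(B_x)\le Ce^{-cx/s}$.

Within an $s$-cell, $h_s$ exceeds its value at the left endpoint by at most $m(1+\psi)$. Hence
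\[
\max_{0\le y\le t}h_s(y)-h_s(0)\le\sum_{x\ge0}|\nabla h_s(x)|\one(B_x)+\sum_wm(1+\psi_s(w)),
\]
where the last sum is over the $s$-cells of the configuration whose left endpoints lie in $[0,t]$. That sum has mean $(t+1)q_s^2m(1+\cE_s\psi)\le Cts^{-\beta}$. The variable $|\nabla h_s(x)|$ is a function of $d_s(x)$, so it is independent of $B_{x-2s}\supseteq B_x$. Thus the first sum has mean at most $CsA(s)$.

The same estimates hold to the left of the origin. By \eqref{speed} and \eqref{Abound}, for $1\le s<t$,
\[
(t-s)A(t)\le CsA(s)+Cts^{-\beta}.
\]
Since $\beta<1$, there is an integer $K\ge2$ with $CK^\beta/(K-1)\le1/2$. Taking $s=K^n$ and $t=K^{n+1}$ shows that $y_n=K^{n\beta}A(K^n)$ satisfies $y_{n+1}\le y_n/2+C'$. So $y_n$ is bounded, and the monotonicity of $A$ completes the proof.
\end{proof}

\end{document}
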